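\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\UN}{\ensuremath{\mathrm{UN}^{=}}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\test}{\operatorname{test}}
\newcommand{\hd}{\operatorname{top}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sorts}{\mathcal{S}}

\title{Uniqueness of Normal Forms for Two-Node Term Rewrite Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Uniqueness of normal forms with respect to conversion (\UN) is known to be decidable for shallow rewrite systems and for left-linear right-ground systems. We prove that it is decidable, and EXPTIME-complete, for a class that contains both. A rule in this class has a skeleton with at most two non-variable subterms, whose variables are instantiated by variable-disjoint semi-linear terms of any depth. The number two is optimal: with three, the property is undecidable. We also show that \UN{} is PSPACE-complete for shallow systems, and already for linear flat ones. Finally, we determine exactly which bounds on the heights of left- and right-hand sides make \UN{} decidable, both for linear and for arbitrary systems.
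\end{abstract}

\section{Introduction}

A term rewrite system (TRS) has the property \UN{} if no two distinct irreducible terms are equal in its equational theory. The property is weaker than confluence, and it is what one needs in order to use normal forms as representatives of equivalence classes.

In general \UN{} is undecidable. It can be decided in almost linear time for ground systems \cite{Fel}, and in polynomial time for linear shallow systems of bounded arity \cite{ZV}. Radcliffe, Moraes and Verma \cite{RMV} proved it decidable for all \emph{shallow} systems, those with no variable below depth one, and Yamaguchi and Aoto \cite{YA} gave a faster procedure for that class. It is also decidable for left-linear right-ground systems, by tree automata methods \cite{DHLT,DT}. These two classes are incomparable; see \cite{AT} for a summary of the known positive results.

In this paper we show that decidability depends on how many function symbols connect the occurrences of the variables of a rule. A shallow rule uses at most two, one on each side. We allow the two to be nested, as in
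\[
 \mathit{dec}(\mathit{enc}(x,y),y)\to x, \qquad x\backslash(x\cdot y)\to y .
\]
We also allow the variables to be instantiated by deep patterns, as in
\[
 f(g(h(x,x)),y)\to k(y,y,g(h(x,x))) .
\]
None of these rules is shallow, left-linear or right-ground. We call the resulting systems \emph{two-node} systems (Definition~\ref{def:two}), and we prove that \UN{} is decidable for them in exponential time (Theorem~\ref{thm:main}). In fact the rules may be arbitrary, provided that their equational theory has a two-node presentation.

The result is sharp in two respects. The problem is EXPTIME-hard (Theorem~\ref{thm:hard}), and it becomes undecidable when a third node is allowed (Theorem~\ref{thm:undec}). For shallow systems we determine the complexity as well: the problem is PSPACE-complete (Theorems~\ref{thm:shallow} and~\ref{thm:hard}). In particular, the arity bound in \cite{ZV} cannot be dropped unless $\mathrm{P}=\mathrm{PSPACE}$. Lastly, Corollary~\ref{cor:heights} classifies \UN{} by the heights of the two sides of the rules, a case of the classification proposed in the conclusion of \cite{RMV}.

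\medskip
\emph{Comparison with related work.}
The word problem is decidable for shallow theories \cite{CHJ}, and for the standard and the semi-linear theories that extend them \cite{Nie,JMW}. Semi-linear terms, and the idea of turning them into unary predicates, are taken from Jacquemard, Meyer and Weidenbach \cite{JMW}. Building a model by completing a partial algebra one element at a time goes back to Evans \cite{Evans}. From \cite{RMV} we take the plan of studying a minimal counterexample, in which equivalent proper subterms must be equal. In \cite{RMV}, an argument that is not equivalent to a constant is then replaced by a variable. This is not possible here, because an argument may have to match a deep pattern modulo the theory. We use instead a pumping argument with many replacements at once, a method developed for automata with disequality constraints by Comon and Jacquemard \cite{CJ} and by Creus et al.\ \cite{CGGR}.

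The decidability proof has three steps. (i) We give each term one of finitely many types, and show that the first equivalence between normal forms is explained by two nodes and the types of the terms below them (Sections~\ref{sec:types} and~\ref{sec:local}). (ii) We single out an exponential number of \emph{essential} normal forms, which have few smaller replacements (Section~\ref{sec:shrink}). (iii) We show that the least counterexample is assembled from essential normal forms, and enumerate the candidates (Section~\ref{sec:dec}).

\subsection{Definitions}

\noindent\textbf{Terms.}
Terms are built from a finite signature $\F$ and variables $X=\{x_0,x_1,\dots\}$. The \emph{arguments} of $f(t_1,\dots,t_k)$ are $t_1,\dots,t_k$. Variables and constants have height $0$. The subterm of $t$ at position $p$ is $t|_p$, and $\varepsilon$ is the root position. A term is \emph{linear} if no variable is repeated in it, \emph{flat} if its height is at most one, and \emph{shallow} if its variables occur at depth at most one.

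A \emph{context} $C$ is a term that may contain any number of holes $\Box$, and $C[u]$ is obtained by putting $u$ into every hole. The \emph{layers} of $C$ are its distinct subterms, other than $\Box$, that contain a hole. By looking at a topmost position where two contexts differ, one sees that
\begin{equation}\label{eq:one}
 \text{if } C\neq C', \text{ then } C[v]=C'[v] \text{ for at most one term } v .
\end{equation}

Give $x_i$ weight $i+1$ and each function symbol weight $1$. Order terms by total weight, then by root symbol (in some fixed order), and then lexicographically by arguments. This is a well-order $<$. Proper subterms are smaller, and $u<v$ implies $C[u]<C[v]$ if $C$ has a hole.

\medskip
\noindent\textbf{Term Rewrite Systems.}
A TRS $R$ is a finite set of rules $l\to r$ with $l\notin X$. It is linear, flat or shallow if all sides of its rules are, and likewise for sets of equations. Our upper bounds allow $r$ to have variables that are not in $l$; our lower bounds use no such rules. A \emph{normal form} is a term that has no instance of a left-hand side as a subterm. We write $s\equiv t$, and call $s$ and $t$ \emph{equivalent}, if $s\leftrightarrow_R^* t$. A \emph{witness} is a pair of distinct equivalent normal forms, and $R$ is \UN{} if it has no witness. If there is one, the \emph{least witness} $\langle M,N\rangle$ consists of the least normal form $M$ that is equivalent to a smaller normal form, and that smaller normal form $N$. Thus the normal forms below $M$ are pairwise inequivalent.

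A finite set $E$ of equations over $\F$ \emph{presents} $R$ if $\leftrightarrow_E^*$ equals $\equiv$. The main case is $E=R$. We write $n$ for the total size of $\F$, $R$ and $E$, with arities in unary.

\begin{definition}\label{def:two}
A term is \emph{semi-linear} if it is a variable, or if its arguments are semi-linear and any two of them are identical or have no variable in common. The \emph{nodes} of a term, or of a pair of terms, are its distinct non-variable subterms. A rule or equation is \emph{two-node} if its sides are $l\sigma$ and $r\sigma$, where the \emph{skeleton} $(l,r)$ has at most two nodes and $\sigma$ maps the variables of the skeleton to pairwise variable-disjoint semi-linear terms. A system is two-node if all its members are.
\end{definition}

Linear terms, and in particular ground terms, are semi-linear. Hence every rule with at most two occurrences of function symbols above variables is two-node: move its maximal ground subterms into $\sigma$. This includes all shallow rules. A left-linear right-ground rule is two-node, with a skeleton consisting of two variables. So is every linear rule whose sides share no variable.

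\section{Preliminary Results}

In Sections 2 and 3 we fix a TRS $R$ and a two-node set $E$ that presents it. We fix a skeleton and a substitution for each equation; they can be found by exhaustive search in exponential time. Equations with identical sides are discarded.

\subsection{Types}\label{sec:types}

Under the rules $f(g(x),y)\to y$ and $b\to g(a)$, the term $f(b,t)$ is equivalent to $t$. All that matters about $b$ here is that it is equivalent to an instance of $g(x)$. We record such information as follows.

A \emph{sort} is a subterm of one of the semi-linear terms $x\sigma$ used in $E$. Let $\Sorts$ be the set of sorts. A \emph{type} is a subset of $\Sorts$, and the type of a term $t$ is
\[
 \tp(t)=\{\pi\in\Sorts : t \text{ is equivalent to an instance of } \pi\}.
\]
Let $\A$ be the algebra of terms modulo $\equiv$, in which each sort $\pi$ is also a unary predicate, true of the terms whose type contains $\pi$.

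An \emph{atom} has the form $\pi(y)$, $y\approx z$ or $f(y_1,\dots,y_k)\approx z$, where $y,y_i,z$ are variables. The last kind is a \emph{function atom}. Let $H$ consist of the following Horn clauses.

\begin{itemize}
\item For a sort $\pi$ that is a variable, the clause $\Rightarrow\pi(y)$. For a sort $\pi=f(\pi_1,\dots,\pi_k)$, the clause
\[
 \pi_1(y_{\pi_1}),\ \dots,\ \pi_k(y_{\pi_k}),\ f(y_{\pi_1},\dots,y_{\pi_k})\approx y\ \Rightarrow\ \pi(y).
\]
\item For an equation with skeleton $(l,r)$ and substitution $\sigma$, one clause, written with a variable $y_s$ for each subterm $s$ of the skeleton. For each variable $x$ of the skeleton it has the premise $\pi(y_x)$, where $\pi=x\sigma$. If there is no node, its conclusion is $y_l\approx y_r$. Otherwise, after exchanging the sides if necessary, $l=f(s_1,\dots,s_k)$ is not a subterm of $r$, and the conclusion is $f(y_{s_1},\dots,y_{s_k})\approx y_r$. If there is a second node $u=g(u_1,\dots,u_j)$, we add the premise $g(y_{u_1},\dots,y_{u_j})\approx y_u$.
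\end{itemize}

The property we shall exploit is that each clause of $H$ has at most one function atom among its premises.

\begin{lemma}\label{lem:H}
The structure $\A$ satisfies $H$. In any model of $H$, all values of a term $\pi\in\Sorts$ satisfy the predicate $\pi$, and the equations $E$ hold.
\end{lemma}
\begin{proof}
Instances of pairwise variable-disjoint terms can be obtained by a single substitution. This gives the first claim. The second follows by induction on $\pi$. For the third, take any assignment and let $y_s$ be the value of $s\sigma$. The premises of the clause for the equation then hold, and its conclusion says that $l\sigma$ and $r\sigma$ have the same value.
\end{proof}

We now compute the consequences of $H$ that have at most two function atoms as premises. Let $\mathit{Eq}$ consist of the clauses for symmetry and transitivity of $\approx$, together with
\[
 y\approx z,\ \pi(y)\Rightarrow\pi(z),\qquad
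 f(\bar x)\approx y,\ y\approx z\Rightarrow f(\bar x)\approx z,\qquad
 f(\bar x)\approx y,\ f(\bar x)\approx z\Rightarrow y\approx z .
\]
For each type $\tau$ take infinitely many new variables $a$, called \emph{names}, with $\tp(a)=\tau$. A \emph{judgement} $\Delta\vdash\varphi$ consists of a set $\Delta$ of at most two function atoms and an atom $\varphi$, all written with names. Its \emph{clause} has conclusion $\varphi$, and as premises it has $\Delta$ and all $\pi(a)$ such that $a$ occurs in the judgement and $\pi\in\tp(a)$.

The following rules derive judgements and \emph{admit} types. At the start only the type $\emptyset$ is admitted, and a rule may use only names of admitted types.

\begin{itemize}
\item[(A)] $\Delta\vdash\varphi$ if $\varphi\in\Delta$, or if $\varphi$ is $\pi(a)$ with $\pi\in\tp(a)$.
\item[(C)] Let $\psi_1,\dots,\psi_k\Rightarrow\varphi$ belong to $H\cup\mathit{Eq}$ or be the clause of a derived judgement, and let $\theta$ map its variables to names. If $\Delta\vdash\psi_i\theta$ for all $i$, then $\Delta\vdash\varphi\theta$.
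\item[(T)] If $\Delta\cup\{f(\bar a)\approx b\}\vdash\varphi$, where $b$ has type $\emptyset$ and does not occur in $\Delta$, $\bar a$ or $\varphi$, then $\Delta\vdash\varphi$.
\item[(I)] Let $b$ have type $\emptyset$, and let $\Delta$ be empty or $\{f(\bar a)\approx b\}$ with $b$ not in $\bar a$. If $\Delta\vdash\pi(b)$ for all $\pi\in\tau$, then $\tau$ is admitted.
\end{itemize}

From now on $\Delta\vdash\varphi$ means that the judgement is derivable. By (A) and (C), one may always add atoms to $\Delta$, up to the limit of two.

\begin{lemma}\label{lem:sound}
Every admitted type is contained in the type of some term, and the clause of every derivable judgement holds in $\A$. The admitted types, and the derivable judgements up to type-preserving renaming, can be computed in time $2^{\poly(n)}$.
\end{lemma}
\begin{proof}
The first two claims follow by simultaneous induction on derivations. In (C), names that occur in the premises only are interpreted by arbitrary elements having the required sorts; these exist because their types are admitted. Rules (T) and (I) are sound because the operations of $\A$ are total. A judgement has at most $3(n+1)$ names, and an instance of a rule has polynomially many names and premises. So there are $2^{\poly(n)}$ of each up to renaming, and we apply the rules until nothing changes.
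\end{proof}

An admitted type $\tau$ is \emph{closed} if $\vdash\pi(a)$ with $\tp(a)=\tau$ implies $\pi\in\tau$. For a fresh name $b$ of type $\emptyset$, put
\[
 \tau_0=\{\pi : {}\vdash\pi(b)\},\qquad
 \delta(f(\bar a))=\{\pi : f(\bar a)\approx b\vdash\pi(b)\}.
\]
These types are admitted by (I) and closed by (C). If $\vdash a\approx b$ for distinct names of type $\tau_0$, then all terms are equivalent and $\langle x_1,x_0\rangle$ is a witness. \emph{Until the end of Section~\ref{sec:dec} we exclude this case}, which the algorithm checks first.

\begin{lemma}\label{lem:elim}
Suppose that $\Delta\cup\{f(\bar a)\approx b\}\vdash\varphi$, where $b$ has type $\delta(f(\bar a))$ and does not occur in $\Delta$ or $\bar a$. If $b$ does not occur in $\varphi$, then $\Delta\vdash\varphi$. If $\Delta$ is empty and $\varphi$ is $\pi(b)$, then $\pi\in\tp(b)$.
\end{lemma}
\begin{proof}
By (C) and the definition of $\delta$, the judgement remains derivable when $b$ is replaced by a fresh name of type $\emptyset$. Now use (T) for the first claim and the definition of $\delta$ for the second.
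\end{proof}

\subsection{Equivalences Are Local}\label{sec:local}

Let $S$ be a finite set of terms closed under subterms. We build a model of $H$ whose elements are names. The \emph{initial} names are a name $w_\tau$ of type $\tau$ for each closed type $\tau$, and a further name $\val(x)$ of type $\tau_0$ for each variable $x\in S$. Other names are \emph{created} one at a time, each with a \emph{defining atom}. An atom $\varphi$ over the present names is \emph{forced} if $\Delta\vdash\varphi$ for a set $\Delta$ of at most one defining atom.

To \emph{process} an expression $f(\bar a)$, look for a present name $b$ such that $f(\bar a)\approx b$ is forced, and return it. If there is none, create and return a name $b$ of type $\delta(f(\bar a))$, with defining atom $f(\bar a)\approx b$.

First go through the non-variable terms of $S$, in any order in which arguments come first, and let $\val(f(t_1,\dots,t_k))$ be the result of processing $f(\val(t_1),\dots,\val(t_k))$. Then continue, possibly forever, so that every expression is eventually processed. Names are ordered by their time of appearance, with the initial ones first.

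\begin{lemma}\label{lem:consistent}
Let $a$ and $b$ be names of this construction.
\begin{enumerate}
\item[(i)] If $\pi(a)$ is forced, then $\pi\in\tp(a)$.
\item[(ii)] If $\Delta\vdash a\approx b$ for a set $\Delta$ of at most two defining atoms, then $a=b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), if the defining atom used is that of $a$, apply the second claim of Lemma~\ref{lem:elim}. Otherwise the first claim gives $\vdash\pi(a)$, and $\tp(a)$ is closed.

For (ii), take a counterexample with $|\Delta|$ minimal and with $a$ earlier than $b$. Suppose first that $\Delta$ is empty. If $b$ is initial, then so is $a$. Their types are closed, so by $\mathit{Eq}$ they are equal, and hence both are $\tau_0$. We have excluded this case. If $b$ has defining atom $f(\bar a)\approx b$, then $f(\bar a)\approx b\vdash f(\bar a)\approx a$. Lemma~\ref{lem:elim} gives $\vdash f(\bar a)\approx a$, so $b$ would not have been created.

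Now let $e$ be the latest name whose defining atom is in $\Delta$, and let $\Delta'$ be $\Delta$ without that atom. Then $e$ does not occur in $\Delta'$. There are three cases.

If $e\notin\{a,b\}$, then $\Delta'\vdash a\approx b$ by Lemma~\ref{lem:elim}, contrary to minimality.

If $e=b$, with defining atom $f(\bar a)\approx b$, then as above $\Delta'\vdash f(\bar a)\approx a$. This atom was already forced when $b$ was created, which is impossible.

If $e=a$, then $b$ is a created name that does not occur in $\Delta$. Let $w=w_{\tp(b)}$. Renaming $b$ to $w$ by (C) gives $\Delta\vdash a\approx w$, and so $\Delta\vdash w\approx b$. The names $w,a,b$ are distinct. Hence $\Delta'\vdash w\approx b$ by Lemma~\ref{lem:elim}, contrary to minimality.
\end{proof}

\begin{proposition}\label{prop:word}
For $s,t\in S$ we have $s\equiv t$ if and only if $\val(s)=\val(t)$. Moreover $\tp(t)=\tp(\val(t))$. Hence types and equivalence on $S$ can be computed in time $2^{\poly(n)}\poly(|S|)$, where $|S|$ is the number of terms in $S$.
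\end{proposition}
\begin{proof}
On the set of all names of the construction, define $f(\bar a)=b$ if $f(\bar a)\approx b$ is forced, and let $\pi$ hold of $a$ if $\pi\in\tp(a)$. The operations are total by construction. They are single-valued by $\mathit{Eq}$ and Lemma~\ref{lem:consistent}(ii).

Suppose that the premises of a clause of $H$ hold under some assignment. At most one of them is a function atom, so they are all derivable from the same set of at most one defining atom. By (C) the conclusion is forced, and therefore true, by definition or by Lemma~\ref{lem:consistent}. So we have a model of $H$, in which $t\in S$ evaluates to $\val(t)$. By Lemma~\ref{lem:H}, $s\equiv t$ implies $\val(s)=\val(t)$, and $\tp(t)\subseteq\tp(\val(t))$.

Conversely, map the names into $\A$. Send $\val(x)$ to the class of $x$, send $w_\tau$ to any class whose type contains $\tau$, and send each created name to the class that makes its defining atom true. By Lemma~\ref{lem:sound}, the image of each name $a$ has all the sorts in $\tp(a)$, and all forced atoms become true. So $\val(t)$ is sent to the class of $t$, which gives the other two implications.

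Computing $\val$ takes one processing step for each term of $S$.
\end{proof}

Usually the type of a term is accounted for by the types of its arguments and the equalities between them. There are exceptions. Under the rule $f(g(x),x)\to c$, the term $f(g(a),a)$ has the sort $c$ because of an equality between subterms at different depths. We show that in such cases the type determines the term up to equivalence.

\begin{definition}
A term $t=f(t_1,\dots,t_k)$ is \emph{generic} if $\tp(f(s_1,\dots,s_k))\supseteq\tp(t)$ whenever $\tp(s_i)\supseteq\tp(t_i)$ for all $i$, and $s_i=s_j$ for all $i,j$ with $t_i=t_j$. A term $t$ is \emph{rigid} if every term whose type contains $\tp(t)$ is equivalent to $t$. For substitutions, $\rho'\sqsupseteq\rho$ means that $\tp(x\rho')\supseteq\tp(x\rho)$ for all $x$.
\end{definition}

\begin{proposition}\label{prop:local}
Let $S$ be a finite set of pairwise inequivalent terms, closed under subterms. Let $t=f(t_1,\dots,t_k)\notin S$, with all $t_i\in S$.
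\begin{enumerate}
\item[(i)] If $t\equiv s\in S$, then $t=l\rho$ and $s=r\rho$ for some $\rho$ and some pair $(l,r)$ with at most two nodes, such that $l\notin X$ and $l\rho'\equiv r\rho'$ for all $\rho'\sqsupseteq\rho$.
\item[(ii)] If $t$ is equivalent to no member of $S$ and is not generic, then $t$ is rigid. Moreover $t=l\rho$ for some $\rho$ and some $l\notin X$ with at most two nodes, such that $l\rho'\equiv t$ for all $\rho'\sqsupseteq\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
Run the construction on $S\cup\{t\}$, taking $t$ last. By Proposition~\ref{prop:word}, $\val$ preserves types and is injective on $S$. A term for which a name is created is therefore generic, by Lemma~\ref{lem:sound} and the definition of $\delta$. It is also inequivalent to all earlier terms. So in both cases no name is created for $t$, and
\begin{equation}\label{eq:forced}
 \Delta\vdash f(\val(t_1),\dots,\val(t_k))\approx\val(t),
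\end{equation}
where $\Delta$ is empty or consists of the defining atom introduced for some $u=g(u_1,\dots,u_j)\in S$.

Take a variable $y_s$ for each $s\in S$, and let $y_s\rho=s$. Put $\hat u=g(y_{u_1},\dots,y_{u_j})$ if $\Delta$ is nonempty, and $\hat s=y_s$ for all other $s\in S$. Let $l=f(\hat t_1,\dots,\hat t_k)$. Given $\rho'\sqsupseteq\rho$, interpret each name $\val(s)$ by the class of $\hat s\rho'$. This makes $\Delta$ true. It also gives each name the sorts of its type, since $u$ is generic.

In case (i), $\val(t)=\val(s)$. Take $r=\hat s$. The only nodes of $(l,r)$ are $l$ and possibly $\hat u$, and Lemma~\ref{lem:sound} applied to \eqref{eq:forced} gives $l\rho'\equiv r\rho'$.

In case (ii), $\val(t)$ is not of the form $\val(s)$ with $s\in S$, so it occurs only once in \eqref{eq:forced}. We may interpret it by any term $t'$ with $\tp(t')\supseteq\tp(t)$, and we get $l\rho'\equiv t'$. Taking $\rho'=\rho$ shows that $t$ is rigid, and taking $t'=t$ gives the last claim.
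\end{proof}

\subsection{Replacing Subterms of Normal Forms}\label{sec:shrink}

We want to shrink a witness by replacing a subterm with a smaller one of the same or a larger type. The danger is that two subterms become equal, perhaps far above the replacement, so that a non-linear rule applies. We control this by forbidding particular terms at particular positions.

Let $\Pi$ consist of $\varepsilon$ and all contiguous subwords of positions of left-hand sides of $R$. It is closed under suffixes, has polynomial size, and its members have length at most $n$. Put $\kappa=|\Pi|^2$. For $p,p'\in\Pi$ and $f\in\F$, a term $t$ passes the \emph{symbol test} $(p,f)$ if it has $f$ at $p$. It passes the \emph{equality test} $(p,p')$ if $t|_p$ and $t|_{p'}$ exist and are equal. Let $\test(t)$ be the set of tests that $t$ passes. Being an instance of a given left-hand side amounts to passing a certain set of tests. The pair $(\tp(t),\test(t))$ takes at most $Q=2^{|\Sorts|+|\Pi||\F|+\kappa}$ values.

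\begin{definition}
A \emph{replacement} of a normal form $u$ is a normal form $v\le u$ with $\tp(v)\supseteq\tp(u)$ and $\test(v)\subseteq\test(u)$. It is \emph{proper} if $v<u$. A \emph{ban} is a pair $(p,s)$ of a position $p\in\Pi$ and a term $s$. A term $t$ \emph{violates} the ban if $t|_p=s$, and \emph{respects} it otherwise.
\end{definition}

\begin{lemma}\label{lem:transfer}
Let $C$ be a context and $u$ a normal form.
\begin{enumerate}
\item[(i)] For each set $Z$ of bans respected by $C[u]$ there is a set $Z'$ of at most $|Z|$ bans respected by $u$, such that $C[v]$ respects $Z$ whenever $v$ respects $Z'$.
\item[(ii)] There is a set of at most $\kappa$ bans respected by $u$, such that $\test(C[v])\subseteq\test(C[u])$ for every replacement $v$ of $u$ that respects them.
\item[(iii)] If $C[u]$ and $v$ are normal forms and $\test(L[v])\subseteq\test(L[u])$ for every layer $L$ of $C$, then $C[v]$ is a normal form.
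\end{enumerate}
\end{lemma}
\begin{proof}
Call $p\in\Pi$ \emph{inner} if $p=p_1p_2$ with a hole of $C$ at $p_1$. Then $p_2\in\Pi$, and position $p$ of $C[v]$ is position $p_2$ of $v$. If $p$ is neither inner nor a position of $C$, it is not a position of any $C[v]$, and bans and tests that mention it need no attention.

For (i), consider $(p,s)\in Z$. If $p$ is inner, use the ban $(p_2,s)$. Otherwise $C|_p\neq s$. By \eqref{eq:one} there is at most one $v_0$ with $C|_p[v_0]=s$, and $v_0\neq u$. Use the ban $(\varepsilon,v_0)$ if $v_0$ exists.

For (ii), consider a test that $C[u]$ fails. If all its positions are inner, it amounts to a test that $u$ fails, and then $v$ fails it too. The outcome of any other symbol test does not depend on $v$. There remains an equality test $(p,p')$ with $p'$ not inner. If $p$ is not inner either, then $C|_p\neq C|_{p'}$, and by \eqref{eq:one} one ban at $\varepsilon$ suffices. If $p$ is inner and $C|_{p'}$ has a hole, then $C|_{p'}[v]$ properly contains $v$, so the test always fails. If $p$ is inner and $C|_{p'}$ has no hole, use the ban $(p_2,C|_{p'})$.

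For (iii), a subterm of $C[v]$ is a subterm of $v$, a hole-free subterm of $C$, or $L[v]$ for a layer $L$. None of these is an instance of a left-hand side.
\end{proof}

\begin{definition}
Let $U$ be a set of normal forms. A term $t\in U$ is \emph{$(j,\mu)$-essential in $U$} if there is a set of at most $j$ bans that is respected by $t$ and by fewer than $\mu$ of its proper replacements in $U$. If $U$ is not mentioned, it is the set of all normal forms.
\end{definition}

\begin{lemma}\label{lem:count}
At most $Q\mu(\mu|\Pi|+1)^j$ terms are $(j,\mu)$-essential in $U$.
\end{lemma}
\begin{proof}
Fix a value of $(\tp,\test)$. For a set $Z$ of bans, let $F(Z)$ consist of the $\mu$ least members of $U$ that have this value and respect $Z$, or of all of them if there are fewer. Form a tree with root $\emptyset$, in which the children of $Z$ are the sets $Z\cup\{(p,s|_p)\}$ with $s\in F(Z)$ and $p\in\Pi$ a position of $s$. It has at most $(\mu|\Pi|+1)^j$ vertices of depth at most $j$.

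Let $t$ have the fixed value and be $(j,\mu)$-essential in $U$ by way of $Z^*$. If $Z\subseteq Z^*$ and $t\notin F(Z)$, then $F(Z)$ consists of $\mu$ proper replacements of $t$. One of them violates a ban in $Z^*\setminus Z$, so $Z$ has a strictly larger child inside $Z^*$. Starting from the root, this can happen at most $j$ times. Hence $t\in F(Z)$ for some vertex $Z$ of depth at most $j$.
\end{proof}

We fix the parameters
\[
 q=(2n+2)\kappa+1,\qquad
 \Lambda=Q|\Pi|(|\Pi|+1)^{q+n\kappa},\qquad
 m=2(n\Lambda+q+n\kappa).
\]
Thus $q$ is polynomial in $n$, and $m\le 2^{\poly(n)}$. From now on \emph{essential} means $(q,m)$-essential, and \emph{tight} means $(2\kappa+1,1)$-essential. Tight terms are essential.

To preserve types, we must replace equal arguments together. For a position $p$ of $t$, define a context $t\langle p\rangle$ as follows. Let $t\langle\varepsilon\rangle=\Box$, and obtain $t\langle ip\rangle$ from $t$ by replacing every argument equal to $t|_i$ by $t|_i\langle p\rangle$. The context $t\langle p\rangle$ has $|p|$ layers, its holes are all at depth $|p|$, and filling them with $t|_p$ gives $t$. Call $p$ a \emph{generic position} of $t$ if the subterms at all proper prefixes of $p$ are generic. In that case $\tp(v)\supseteq\tp(t|_p)$ implies $\tp(t\langle p\rangle[v])\supseteq\tp(t)$.

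The next proposition is the pumping argument. Replacements of a deep subterm may be lost one by one as we move towards the root. We show that before half of them are lost, we meet a side subterm that can also be replaced, and this doubles their number.

\begin{proposition}\label{prop:pump}
Let $t$ be a tight normal form in which every non-variable subterm is generic or has no proper replacement. Then the subterm at every generic position of $t$ is essential.
\end{proposition}
\begin{proof}
Let $u_0,u_1,\dots,u_h=t$ be the subterms on the path from the given position up to the root. For $i\le j$ let $C_{i,j}=u_j\langle p\rangle$, where $p$ is the part of the path leading from $u_j$ down to $u_i$. Then $C_{i,j}[u_i]=u_j$. The subterms of $C_{i,j}$ that contain holes are the $C_{i,k}$ with $i\le k\le j$, and $C_{i,k}$ occurs only at depth $j-k$.

Suppose that some $u_i$ is not essential, and take the largest such $i$. Then $i<h$. We shall find $j>i$ such that $u_j$ is not essential.

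\emph{Step 1: a family of replacements.}
Say that a proper replacement $v$ of $u_i$ is \emph{alive at $j$} if $\test(C_{i,k}[v])\subseteq\test(u_k)$ for all $k$ with $i\le k\le j$. In that case $C_{i,j}[v]$ is a proper replacement of $u_j$, by genericity and Lemma~\ref{lem:transfer}(iii).

By Lemma~\ref{lem:transfer}(ii), at most $2n\kappa$ bans ensure that $v$ is alive at $\min(h,i+2n)$. By Lemma~\ref{lem:transfer}(i), at most $2\kappa+1$ further bans ensure that $C_{i,h}[v]$ respects the bans that make $t$ tight. These are at most $q$ bans, all respected by $u_i$. So there is a set $V$ of $m$ proper replacements of $u_i$ that respect them. Since $t$ is tight, no $v\in V$ is alive at $h$. Let $j(v)$ be the first index at which $v$ is not alive. Then $i+2n<j(v)\le h$.

\emph{Step 2: the causes of failure.}
Let $v\in V$ and $j=j(v)$. The holes of $C_{i,j}$ are deeper than all positions in $\Pi$. So a test passed by $C_{i,j}[v]$ and failed by $u_j$ must be an equality test, comparing two distinct subterms of $C_{i,j}$ that become equal when $v$ is inserted. They are not both hole-free. They do not both contain holes, since then one would be a proper subterm of the other. Hence
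\[
 C_{i,k}[v]=z(v)\quad\text{for some } k \text{ with } j(v)-n\le k\le j(v),
\]
where $z(v)$ is a hole-free subterm of $C_{i,j(v)}$ at a position $p(v)\in\Pi$.

Any term $z$ equals $z(v)$ for at most $n$ members $v$ of $V$. Indeed, let $j_0$ be the least value of $j(v)$ among them. For $k\ge j_0$, the term $z$ is a proper subterm of every $C_{i,k}[v]$. So the index $k$ above satisfies $j_0-n\le k<j_0$, and $k$ and $z$ determine $v$.

Let $P$ be the set of $(q+n\kappa,1)$-essential normal forms, and let $P^*$ be the set of their subterms at positions in $\Pi$. By Lemma~\ref{lem:count}, $|P^*|\le\Lambda$. Thus $z(v)\in P^*$ for at most $n\Lambda<m$ members of $V$. Among the others choose $v^*$ with $j=j(v^*)$ least, and put
\[
 z=z(v^*),\qquad p=p(v^*),\qquad k=j-n .
\]
At least $m-n\Lambda$ members of $V$ are alive at $k$. Let $Y$ be the set of the terms $C_{i,k}[v]$ for these members. It consists of at least $m-n\Lambda$ proper replacements of $u_k$. Since $k-i>n$, the holes of $C_{i,k}$ are deeper than all positions in $\Pi$. By \eqref{eq:one}, each ban respected by $u_k$ is therefore violated by at most one member of $Y$.

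The position $p$ is generic in $u_j$. Otherwise the subterm at some proper prefix of $p$ would have no proper replacement. That subterm would be in $P$, and $z$ would be in $P^*$.

\emph{Step 3: doubling.}
Let $Z$ be any set of at most $q$ bans respected by $u_j$. Apply Lemma~\ref{lem:transfer}(i) to $u_j\langle p\rangle$ and $Z$, and Lemma~\ref{lem:transfer}(ii) to each layer of this context. This gives at most $q+n\kappa$ bans respected by $z$. As $z\notin P$, some proper replacement $z'$ of $z$ respects them. Then $u'=u_j\langle p\rangle[z']$ is a replacement of $u_j$ that respects $Z$.

Let $D=C_{k,j}$, so that $D|_p=z$. By construction, two arguments of a subterm of $D$ are equal if and only if they are equal after $u_k$ is inserted. Hence the hole positions of $u_j\langle p\rangle$ are positions at which $D$ has the hole-free subterm $z$. Let $D'$ be $D$ with $z'$ at these positions. Then $D[u_k]=u_j$ and $D'[u_k]=u'$. Equal arguments have been changed alike, so $D'$, like $D$, has $n$ layers.

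Let $y\in Y$. In passing from $u_j$ to $D[y]$ or $D'[y]$, the subterms strictly above the replaced occurrences are generic, and their equal arguments stay equal. So the types of $D[y]$ and $D'[y]$ contain $\tp(u_j)$. Both terms are smaller than $u_j$.

By Lemma~\ref{lem:transfer}, at most $q+n\kappa$ bans respected by $u_k$ ensure that $D[y]$ is a normal form, respects $Z$, and has $\test(D[y])\subseteq\test(u_j)$. The same holds for $D'$, because $u'$ is a replacement of $u_j$ that respects $Z$. Each of the two contexts therefore yields at least
\[
 m-n\Lambda-(q+n\kappa)=m/2
\]
proper replacements of $u_j$ that respect $Z$. The two families are disjoint, as their members differ at $p$. Since $Z$ was arbitrary, $u_j$ is not essential. This contradicts the choice of $i$.
\end{proof}

\section{Decidability for Two-Node Rewrite Systems}\label{sec:dec}

Say that a term is \emph{built from} a set $W$ if it is obtained from a term of height at most two by substituting members of $W$ for all the variables.

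\begin{lemma}\label{lem:least}
Let $\langle M,N\rangle$ be the least witness. There is a set $U$ of essential normal forms such that $M$ and $N$ are built from $U$, and each non-variable member of $U$ is built from smaller members of $U$.
\end{lemma}
\begin{proof}
The term $M$ is not a variable. Otherwise it would not occur in the smaller term $N$, and all terms would be equivalent, whereas $x_0\not\equiv x_1$ by Proposition~\ref{prop:word}.

Let $S$ consist of the proper subterms of $M$ and all subterms of $N$. These are normal forms below $M$, so they are pairwise inequivalent. Fix $l,r,\rho$ for $M$ and $N$ as in Proposition~\ref{prop:local}(i). Call the terms $x\rho$, for $x$ in $l$ or $r$, the \emph{leaves of the witness}.

If $t\in S$ is neither a variable nor generic, apply Proposition~\ref{prop:local}(ii) to $t$ and its proper subterms. We find that $t$ is rigid. So it has no proper replacement, since that would be an equivalent normal form below $M$. We also obtain $l_t$ and $\rho_t$. Call the terms $x\rho_t$, for $x$ in $l_t$, the \emph{leaves of $t$}. All leaves of either kind belong to $S$.

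We claim that all leaves are tight. Let $u=x\rho$ be a leaf of the witness. Obtain contexts $C$ and $C'$ from $l$ and $r$ by writing $\Box$ for $x$ and applying $\rho$ to the other variables. They are distinct and have at most two layers between them. By Lemma~\ref{lem:transfer} and \eqref{eq:one}, at most $2\kappa+1$ bans respected by $u$ ensure, for a replacement $v$ of $u$, that $C[v]$ and $C'[v]$ are distinct normal forms. They are equivalent by the choice of $l$ and $r$. Suppose that $v$ is proper. If $x$ occurs in $l$, both terms are below $M$. If not, then $C[v]=M$, and $C'[v]<N$ is equivalent to $N$. In both cases we have two equivalent normal forms below $M$. So no proper replacement respects the bans, and $u$ is tight.

Likewise, for a leaf of $t$, at most $2\kappa$ bans ensure that a proper replacement would turn $t$ into a smaller equivalent normal form. This is impossible, and the claim follows.

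Let $U$ be the least set that contains the leaves of the witness, the arguments of each of its generic members, and the leaves of each of its other non-variable members. Every member of $U$ occurs at a generic position of some leaf, so it is essential by Proposition~\ref{prop:pump}. The remaining assertions hold because a term with at most two nodes has height at most two.
\end{proof}

\begin{theorem}\label{thm:main}
Given a TRS $R$ and a two-node set of equations that presents it, one can decide in time $2^{\poly(n)}$ whether $R$ is \UN. In particular, \UN{} is in EXPTIME for two-node systems.
\end{theorem}
\begin{proof}
Compute the derivable judgements, and answer no in the case excluded in Section~\ref{sec:types}. For a set $W$, let $W^+$ consist of the variables $x_0,\dots,x_{m+q-1}$ and all normal forms built from $W$. Starting from $W=\emptyset$, repeat the following step as long as possible:
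\begin{quote}
Examine the least member $t$ of $W^+$ that has not yet been examined. Add it to $W$ if it is essential in $W\cup\{t\}$.
\end{quote}
At the end, answer that $R$ is \UN{} if and only if the members of $W^+$ are pairwise inequivalent.

A term that enters $W^+$ because $t$ is added has $t$ as a subterm. So terms are examined in increasing order, and every member of $W$ remains essential in $W$ as $W$ grows. By Lemma~\ref{lem:count}, at all times
\[
 |W|\le Qm(m|\Pi|+1)^q\le 2^{\poly(n)}.
\]
A term of height at most two has at most $1+n+n^2$ positions, so $W^+$ also has size $2^{\poly(n)}$. We store terms with shared subterms; there are $2^{\poly(n)}$ distinct subterms in all. Comparison and matching take time polynomial in this representation. Types and equivalence are computed by Proposition~\ref{prop:word}. To test whether $t$ is essential in $W\cup\{t\}$, it suffices to try the sets of at most $q$ bans $(p,s|_p)$ with $s\in W$. The total time is $2^{\poly(n)}$.

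If the algorithm finds two equivalent members of $W^+$, they form a witness. Conversely, suppose that there is a witness, and take $M$, $N$ and $U$ from Lemma~\ref{lem:least}. We show by induction along $<$ that each $t\in U$ belongs to the final set $W$.

A variable $x_i$ has the proper replacements $x_0,\dots,x_{i-1}$, and a ban excludes at most one of them. So an essential variable has index less than $m+q$ and lies in $W^+$. A non-variable $t\in U$ lies in $W^+$ by the induction hypothesis. In both cases $t$ is examined. It is essential among all normal forms, hence in $W\cup\{t\}$, so it is added. Thus $U\subseteq W$, and $M,N\in W^+$.
\end{proof}

For decidability alone, the presentation need not be supplied. If one exists, it can be found by enumerating finite two-node sets $E$ together with proofs of $E$ from $R$ and of $R$ from $E$.

\section{Complexity for Shallow and Two-Node Systems}

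\subsection{Shallow Systems in Polynomial Space}

For shallow equations, types can be replaced by connectivity in a graph whose vertices have polynomial size. The graph expresses a form of Kelly's completeness theorem for basic identities (see \cite{KKS}, and compare \cite{CHJ}); we prove what we need. The use of variables for arguments that are not equivalent to ground subterms of the rules comes from \cite{RMV}, and the incremental search is in the spirit of \cite{YA}. Running times in terms of the arity are studied in \cite{ZV,YA}; our main concern is the space bound when the arity is unrestricted.

\begin{theorem}\label{thm:shallow}
Given a TRS $R$ and a shallow set $E$ that presents it, one can decide in polynomial space whether $R$ is \UN. If each equation has at most $v$ distinct variables, time $n^{O(v+1)}$ suffices.
\end{theorem}
\begin{proof}
\emph{The graph.}
Let $K$ be a partition of the ground subterms of $E$ into blocks of equivalent terms, and let $[g]$ be the block of $g$. For a nonempty set $B\supseteq K$ define an undirected graph $\Gamma(B)$. Its vertices are the elements of $B$ and the formal expressions $f(b_1,\dots,b_k)$ with $b_i\in B$. It has two kinds of edges.
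\begin{itemize}
\item For each ground subterm $g=f(g_1,\dots,g_k)$ of $E$, join $f([g_1],\dots,[g_k])$ to $[g]$.
\item For each equation and each assignment of elements of $B$ to its variables, join the two sides, after replacing variables by their values and maximal ground subterms by their blocks.
\end{itemize}
Write $\sim$ for connectivity. Any map $B\to B'$ that fixes $K$ preserves $\sim$. In particular, enlarging $B$ does not change $\sim$ on the old vertices.

Let $Y$ be a set of $2n$ variables. Connected vertices of $\Gamma(K\cup Y)$ denote equivalent terms. Start with singleton blocks, and merge two blocks whenever they are connected, until this no longer happens. If now some $y\in Y$ is connected to another element of $K\cup Y$, then all terms are equivalent and we answer no. Otherwise no two elements of any $B$ are connected, as one sees by mapping $B$ into $K\cup Y$. It follows that
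\begin{equation}\label{eq:support}
 b\sim f(b_1,\dots,b_k)\text{ and } b\in B\setminus K\quad\text{imply}\quad b\in\{b_1,\dots,b_k\}.
\end{equation}
Indeed, otherwise we could move $b$ to a new element $b'$, fixing the rest, and obtain $b\sim b'$.

\emph{A model.}
Start with $B=K\cup X$, and let each element be its own value. Treat the expressions one at a time, so that each is eventually treated. If an expression is connected to an element or to an expression already treated, give it the same value. Otherwise create a new element of $B$ as its value. By \eqref{eq:support}, a new element is not connected to any expression treated so far. So values are well defined, and connected vertices have equal values. A vertex with value $b$ is connected to $b$ or to the expression for which $b$ was created.

The resulting algebra evaluates each ground subterm $g$ of $E$ to $[g]$ and satisfies $E$. In this proof, let $\val(t)$ be the value of $t$ in this algebra. Each element denotes an equivalence class of terms, a created element that of its expression, and $\val(t)$ denotes the class of $t$. Hence $s\equiv t$ if and only if $\val(s)=\val(t)$.

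Put $\hd(x)=x$ and $\hd(f(t_1,\dots,t_k))=f(\val(t_1),\dots,\val(t_k))$. If $\langle M,N\rangle$ is the least witness and $b=\val(M)=\val(N)$, then
\begin{equation}\label{eq:top}
 \hd(M)\sim\hd(N),\qquad\text{or}\qquad \hd(M)\sim b\ \text{ and $b$ is a created element.}
\end{equation}
Indeed, if $b$ was not created, both vertices are connected to $b$. If $b$ was created, then $\hd(N)\not\sim b$, because otherwise $N$ would be equivalent to one of its arguments by \eqref{eq:support}. So $\hd(N)$ is connected to the expression for which $b$ was created, and $\hd(M)$ is connected to that expression or to $b$.

\emph{The algorithm.}
We maintain a partial map $\nu$ from $K$ to ground normal forms, with $\val(\nu(b))=b$. Initially it is empty. A vertex of $\Gamma(K\cup Y)$ is \emph{ready} if it is in $Y$, or if it is an expression over $\operatorname{dom}\nu\cup Y$ that becomes a normal form when each block $b$ is replaced by $\nu(b)$. Distinct ready vertices give distinct normal forms. Repeat the following.
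\begin{enumerate}
\item If two distinct ready vertices are connected, answer no.
\item Otherwise, if a ready vertex is connected to a block $b\notin\operatorname{dom}\nu$, let $\nu(b)$ be its normal form.
\item Otherwise answer yes.
\end{enumerate}
The vertex in step 2 contains no variable. If it did, permuting $Y$ would give a second ready vertex connected to $b$, and step 1 would have applied. The answer no is clearly correct.

Suppose that the answer is yes, but there is a least witness $\langle M,N\rangle$. Call a normal form $t\le M$ \emph{good} if each argument $s$ of $t$ with $\val(s)\in K$ equals $\nu(\val(s))$. Let $\theta$ fix $K$, send all other elements into $Y$, and be injective on the elements occurring in $\hd(t)$. If $t$ is good, then $\theta(\hd(t))$ is ready. This is because arguments of $t$ with equal values are equal, so that $t$ is an instance of the term given by this vertex.

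We claim that every normal form $t<M$ with $b=\val(t)\in K$ equals $\nu(b)$. By induction $t$ is good. So $\theta(\hd(t))$ is ready, and it is connected to $b$. Since step 2 does not apply, $\nu(b)$ is defined. Since step 1 does not apply, $\theta(\hd(t))$ is the variable-free vertex that was used to define it. Thus $t=\nu(b)$.

Consequently $M$ and $N$ are good. Choose $\theta$ injective on the elements of $\hd(M)$ and $\hd(N)$ together. These two vertices are distinct, since arguments of $M$ and $N$ with equal values are equal. By \eqref{eq:top}, the ready vertex $\theta(\hd(M))$ is connected to a different ready vertex, namely $\theta(\hd(N))$ or $\theta(\val(M))\in Y$. So step 1 applies, a contradiction.

\emph{Resources.}
There are at most $n$ merges and $n+1$ rounds. With shared subterms, $\nu$ takes polynomial space, and readiness and adjacency can be tested in polynomial time. Vertices have polynomial size, so connectivity can be tested in polynomial space by Savitch's theorem. If each equation has at most $v$ variables, then $\Gamma(K\cup Y)$ has at most $n+n(3n)^v$ edges. We can list them and ignore the isolated vertices.
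\end{proof}

\subsection{Lower Bounds}

\begin{theorem}\label{thm:hard}
The property \UN{} is EXPTIME-complete for two-node systems. It is PSPACE-complete for shallow systems, and also for linear flat systems.
\end{theorem}
\begin{proof}
Only hardness remains. Both reductions use constants $0$ and $1$ that are not left-hand sides. For every other symbol $f$ they include the rule $f(x_1,\dots,x_k)\to f(x_1,\dots,x_k)$. The normal forms are then $0$, $1$ and the variables. If a variable is equivalent to another normal form, all terms are equivalent. So the system is \UN{} if and only if $0\not\equiv1$. Recall that both complexity classes are closed under complement.

\emph{Two-node systems.}
It is EXPTIME-hard to decide whether given nondeterministic bottom-up tree automata $A_1,\dots,A_k$ accept a common tree \cite{Seidl}. We may assume that $k\ge2$, that the state sets are disjoint, and that $A_i$ has a single final state $s_i$. Make each state a unary symbol, and let $g$ be a new symbol. For each transition $f(r_1,\dots,r_j)\to r$, take the rule
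\[
 r(\pi)\to\pi,\qquad\text{where }\pi=f(r_1(x_1),\dots,r_j(x_j)).
\]
Its skeleton is $(r(y),y)$. Add the two-node rules
\[
 g(s_1(x_1),\dots,s_k(x_k))\to0,\qquad g(x,\dots,x)\to1 .
\]
By induction, $r(t)\equiv t$ whenever the tree $t$ is accepted in state $r$. So a common tree gives $0\equiv1$.

If there is no common tree, define an algebra on the trees together with new elements $*_1,\dots,*_k,0,1$. For a state $r$ of $A_i$, let $r(a)=a$ if $a$ is a tree accepted in state $r$, and $r(a)=*_i$ otherwise. An input symbol builds a tree if all its arguments are trees, and otherwise returns its first argument that is not a tree. Let $g$ return $1$ if all its arguments are equal, and $0$ otherwise. For a transition of $A_i$ into $r$, every value of $\pi$ is $*_i$ or a tree accepted in $r$, and so is fixed by $r$. The images of $s_1,\dots,s_k$ have no common element. Thus all rules hold, and $0\not\equiv1$.

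\emph{Linear flat systems.}
Fix a deterministic machine that decides a PSPACE-complete language on a tape of $\ell$ binary cells, where $\ell$ is polynomial in the input length, and that halts in its accepting state. For each state $s$ and head position $i$ take a symbol $f_{s,i}$ of arity $\ell$. Each move gives a linear flat rule
\[
 f_{s,i}(x_1,\dots,x_{i-1},a,x_{i+1},\dots,x_\ell)\to
 f_{s',i'}(x_1,\dots,x_{i-1},a',x_{i+1},\dots,x_\ell),
\]
with $a,a'\in\{0,1\}$. Add $f_{s,i}(x_1,\dots,x_\ell)\to1$ for the accepting state $s$ and all $i$, and a rule from the ground term for the initial configuration to $0$. If the machine accepts, then $0\equiv1$. If not, interpret $f_{s,i}(\bar a)$ over $\{0,1\}$ as $1$ exactly when the machine accepts from that configuration. All rules hold in this algebra, so $0\not\equiv1$.
\end{proof}

\section{Undecidability for Three-Node Systems}

\subsection{The Word Problem for Groups}

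By the Novikov--Boone theorem, there is a finitely presented group $G$ for which it is undecidable whether a given word $w$ represents the identity \cite{Boone}. Introduce letters for inverses, for the identity, and for the prefixes of $w$ and of the relators. In this way we compute from $w$ a finite monoid presentation of $G$ of the form
\[
 \langle\,\Sigma\mid e=1,\ \ \alpha\beta=\gamma\ \text{ for }(\alpha,\beta,\gamma)\in T\,\rangle .
\]
Here some letter $\gamma_0\in\Sigma$ represents $w$, and $\Sigma$ has an involution $\gamma\mapsto\bar\gamma$ with $(\gamma,\bar\gamma,e)\in T$ for all $\gamma$.

\subsection{Four Constructions}

Take constants $c,0,1$ and a binary symbol for each $\gamma\in\Sigma$, and abbreviate $\gamma(c,t)$ to $\gamma\cdot t$. All four systems contain the rules
\[
 c\to c,\qquad e\cdot x\to x,\qquad \gamma_0\cdot0\to1 .
\]
Systems $R_3$ and $R_4$ also contain $\gamma\cdot(\bar\gamma\cdot x)\to x$ for all $\gamma\in\Sigma$. For each $\eta=(\alpha,\beta,\gamma)\in T$ we add the following rules, where $f_\eta$ is a new symbol:
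\begin{align*}
 R_1:&\quad \alpha\cdot(\beta\cdot x)\to\gamma\cdot x,\\
 R_2:&\quad \gamma\cdot x\to\alpha\cdot(\beta\cdot x),\\
 R_3:&\quad \bar\gamma\cdot(\alpha\cdot(\beta\cdot x))\to x,\\
 R_4:&\quad f_\eta(c,x,y,\beta\cdot x,\alpha\cdot y)\to x,\qquad f_\eta(c,x,y,y,\gamma\cdot z)\to z .
\end{align*}
Every rule has at most three occurrences of non-constant symbols. The four systems realize the four ways of arranging three such occurrences with at least one on the left: two and one, one and two, a chain, and a fork. The first three systems are linear. Undecidability for linear systems with the heights of $R_1$ and $R_2$ was proved in \cite{RMV}; we include these cases because one argument covers all four.

\begin{lemma}\label{lem:group}
Each $R_i$ is \UN{} if and only if $w\neq1$ in $G$.
\end{lemma}
\begin{proof}
Let $\eta=(\alpha,\beta,\gamma)\in T$ and $s=\alpha\cdot(\beta\cdot x)$. We first check that $s\equiv\gamma\cdot x$. This is immediate in $R_1$ and $R_2$. In $R_3$ we have $\bar\gamma\cdot s\equiv x$. The same holds in $R_4$, since
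\[
 x\equiv f_\eta(c,x,\beta\cdot x,\beta\cdot x,s)
 \equiv f_\eta(c,x,\beta\cdot x,\beta\cdot x,\gamma\cdot(\bar\gamma\cdot s))
 \equiv\bar\gamma\cdot s .
\]
In both cases $s\equiv\gamma\cdot(\bar\gamma\cdot s)\equiv\gamma\cdot x$. So all the defining relations hold. If $w=1$, then $0\equiv\gamma_0\cdot0\equiv1$, and $0$ and $1$ form a witness.

Suppose that $w\neq1$. The group $G$ acts freely on the countably infinite set $G\times\mathbb N$. Through a suitable bijection, it acts on the set of all terms in such a way that $\gamma_0$ sends the term $0$ to the term $1$. Define an algebra on this set. Each symbol acts as a term constructor, except when its first argument is $c$. In that case, $\gamma(c,t)$ is the image $\gamma t$ of $t$ under the action, and for $\eta=(\alpha,\beta,\gamma)$,
\[
 f_\eta(c,t_1,t_2,t_3,t_4)=
 \begin{cases}\gamma^{-1}t_4&\text{if }t_2=t_3,\\ t_1&\text{otherwise.}\end{cases}
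\]
All rules hold. For the first rule for $f_\eta$, note that $t_2=t_3=\beta t_1$ and $t_4=\alpha t_2$ imply $\gamma^{-1}t_4=t_1$. A normal form does not contain $c$, so it evaluates to itself when each variable is assigned to itself. Hence distinct normal forms are inequivalent.
\end{proof}

\begin{theorem}\label{thm:undec}
The property \UN{} is undecidable for systems in which each rule has at most three occurrences of non-constant function symbols. This remains true if all rules with three occurrences have the same one of the four arrangements above. In particular, Theorem~\ref{thm:main} fails for skeletons with three nodes.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:group}. For the last claim, move the constants into the substitution.
\end{proof}

\begin{corollary}\label{cor:heights}
Let $a\ge1$ and $b\ge0$. Consider the systems whose left-hand sides have height at most $a$ and whose right-hand sides have height at most $b$.
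\begin{enumerate}
\item[(i)] For the linear systems in this class, \UN{} is decidable if and only if $a+b\le2$.
\item[(ii)] For the whole class, \UN{} is decidable if and only if $a=1$ and $b\le1$.
\end{enumerate}
\end{corollary}
\begin{proof}
Flat rules are two-node. Consider a linear rule with heights at most $(2,0)$. If its sides share no variable, it is two-node. Otherwise its right-hand side is a variable that occurs at depth at most two on the left, and the symbols above that occurrence form a skeleton. So the decidable cases follow from Theorem~\ref{thm:main}. The linear systems $R_1$, $R_2$ and $R_3$ have heights $(2,1)$, $(1,2)$ and $(3,0)$, and $R_4$ has heights $(2,0)$. By Lemma~\ref{lem:group}, all the remaining cases are undecidable.
\end{proof}

\section{Conclusion}

We have shown that \UN{} is EXPTIME-complete for two-node systems, PSPACE-complete for shallow systems, and undecidable once skeletons may have three nodes. The upper bounds restrict only the presentation of the equational theory, so the left-hand sides that determine the normal forms may be arbitrary. We leave open the exact complexity of some intermediate classes, such as the linear systems with left-hand sides of height two and right-hand sides of height zero.

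\end{document}
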